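\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[left=1.0in, right=1.0in, top=1.25in, bottom=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{\indent\sc Theorem}[section]
\newtheorem{lem}[theo]{\indent\sc Lemma}
\newtheorem{cor}[theo]{\indent\sc Corollary}
\newtheorem{prop}[theo]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\indent\sc Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ca}{\mathcal{C}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Infinite depth and the Yang-Baxter equation]{Infinite depth and a balanced tensor square force the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
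\keywords{$C^{*}$ tensor category, Rigidity Properties, Quantum Groups, Planar Algebras}

\begin{abstract}
Let $X$ be an object of infinite depth in a rigid $C^{*}$-tensor category, such that $X\otimes \Xb$ and $X\otimes X$ each have two simple summands. We show that if the dimensions of the summands of $X\otimes X$ differ by at most $d(X)^{2}/100$, then the projections onto them generate the representation category of a quantum unitary group $U_{q}(N)$. No braiding is assumed, and nothing is assumed about higher tensor powers.
\end{abstract}

\maketitle

\section{Introduction}

Property (T) for standard invariants of subfactors is due to Popa \cite{Po}, and was formulated for rigid $C^{*}$-tensor categories by Popa and Vaes \cite{PV}. The first infinite examples unrelated to discrete groups were the categories $\Rep(SU_{q}(N))$, by work of Arano \cite{Ar1}, who later treated all $q$-deformations of higher rank \cite{Ar2}. For quantum $G_{2}$, C. Jones \cite{J} gave a diagrammatic proof whose key inequality only involves the minimal projections on the tensor square of the generating object. So a small tensor square can be a source of rigidity. This raises the question of whether small tensor squares lead to new infinite categories, or only to the quantum groups.

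For compact groups the answer is Larsen's alternative \cite{Ka}. If a closed subgroup of $U(N)$ acts on $\C^{N}\otimes \C^{N}$ with only two irreducible summands, then either it is finite modulo scalars or it contains $SU(N)$. The proof uses the Lie algebra of the group, for which a general tensor category has no substitute. Accordingly, the recognition theorems for categories assume much more. Kazhdan and Wenzl \cite{KW} assume all the fusion rules of $SU(N)$. The skein theoretic classifications of Kuperberg \cite{Ku}, Bisch, Jones and Liu \cite{BJ}, \cite{BJL}, \cite{Li}, Morrison, Peters and Snyder \cite{MPS}, and Jones, Liu and Ren \cite{JLR} assume either a relation which evaluates diagrams, or dimension bounds on further morphism spaces which force one. For a generator with four legs, this is a relation of Yang-Baxter type on the third tensor power.

In this note we obtain such a relation from infiniteness. Recall that an object $X$ has \textit{finite depth} if only finitely many classes of simple objects occur in the powers of $X\otimes \Xb$.

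\begin{defi}
An object $X$ of a rigid $C^{*}$-tensor category is a \textit{Larsen object} if
$$\dim \End(X\otimes \Xb)=\dim \End(X\otimes X)=2.$$
We then write $X\otimes X\cong S\oplus \Lambda$, with $S$ and $\Lambda$ simple and $d(S)\ge d(\Lambda)$, and we let $P$ be the projection onto $\Lambda$.
\end{defi}

Put $[N]_{q}=(q^{N}-q^{-N})/(q-q^{-1})$ and $[N]_{1}=N$. Our main result is the following.

\begin{theo}\label{main}
Let $X$ be a Larsen object in $\ca$ with $d(S)-d(\Lambda)\le d(X)^{2}/100$. Then either $X$ has finite depth, or there are an integer $N$ and $0<q\le 1$ such that:
\begin{enumerate}
\item $d(X)=[N]_{q}$ and $\dim \End(X^{\otimes 3})=6$.
\item The operator $q(1-P)-q^{-1}P$ satisfies the Yang-Baxter equation.
\item The $C^{*}$-tensor subcategory generated by $P$ and the duality morphisms of $X$ is unitarily monoidally equivalent to $\Rep(U_{q}(N))$, with $X$ corresponding to the vector representation.
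\end{enumerate}
\end{theo}

The vector representation of $U_{q}(N)$ satisfies the hypothesis whenever $N\ge 200$ and $|\log q|\le 1/200$. Among infinite depth categories generated by $P$, these quantum groups are therefore recognized from the tensor square alone, for an interval of $q$ which does not shrink with the rank. In the range covered, such a projection generates no new infinite depth example of property (T). Infinite depth cannot be dropped from the hypotheses. The Clifford group in a large prime dimension gives a Larsen object as in the theorem for which $\dim\End(X^{\otimes 3})>6$ (see \cite{Z}).

We expect that the bound on $d(S)-d(\Lambda)$ is unnecessary, but we have not been able to remove it. Without it we prove an approximate third Reidemeister move. Every Larsen object has a canonical unitary $U:\Xb\otimes X\rightarrow X\otimes \Xb$, defined in Section 2. Let $V=(1\otimes U)(U\otimes 1)$ be the unitary passing $\Xb$ across two copies of $X$, and let $\|\cdot\|_{2}$ be the norm given by the normalized trace.

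\begin{theo}\label{approx}
Every Larsen object of infinite depth satisfies $d(S)-d(\Lambda)\ge d(X)$ and
$$\|V(1\otimes P)-(P\otimes 1)V\|^{2}_{2}\le \frac{8}{\sqrt{d(\Lambda)}}.$$
\end{theo}

Here is the idea of the proof. In place of an element of the Lie algebra we use a martingale for the random walk on simple objects, with nearly stationary increments. Infinite depth guarantees that one exists. Like a derivation, the sum of the increments along a word in $X$ and $\Xb$ commutes with all endomorphisms of that word. Correlations between increments are governed by the spaces of morphisms with four legs, so they can be computed, and we find that $U$ transports increments almost exactly. It follows that all endomorphisms of $\Xb\otimes X\otimes X$ are close to those which fix the first strand. So this object consists of two large simple summands and a very small remainder. Finally, a dimension count shows that a seventh endomorphism would not fit in a remainder this small.

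Several ingredients have precedents. Random walks on tensor categories were studied by Neshveyev and Yamashita \cite{NY}, and our martingale plays the role of the equivariant harmonic maps of Lee and Peres \cite{LP}. Lemma \ref{flip} is a discrete Bochner identity in the spirit of Bakry and \'{E}mery \cite{BE}. That quadrangles in a graph can force finiteness goes back to Terwilliger \cite{Te}. The final count is a support uncertainty principle, of the kind studied for $2$-boxes by Jiang, Liu and Wu \cite{JLW}.

Section 2 contains the computations with four-legged morphisms. In Section 3 we construct the martingale, prove Theorem \ref{approx}, and bound the dimension of $\End(X^{\otimes 3})$. The appendix identifies the resulting skein theory with that of $U_{q}(N)$, which completes the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Rigid C*-Tensor Categories}

Throughout, $\ca$ is a strict rigid $C^{*}$-tensor category with simple unit $id$, direct sums and subobjects \cite{LR}, \cite{NT}. We write $YZ$ for $Y\otimes Z$. We use standard solutions $R_{Y}\in \Mor(id,\overline{Y}Y)$ and $\overline{R}_{Y}\in \Mor(id,Y\overline{Y})$ of the conjugate equations, so the usual spherical diagram calculus is available.

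The categorical trace is denoted by $\Tr$ and its normalization by $\tr$. Bending strands preserves $\Tr(x^{*}x)$. For a morphism $x$ between objects of equal dimension we put $\|x\|^{2}_{2}=\tr(x^{*}x)$, while $\|x\|$ is the operator norm. We identify $x\in \End(W)$ with $x\otimes 1\in \End(WZ)$. The normalized partial traces
$$E^{r}:\End(WZ)\rightarrow \End(W),\qquad E^{\ell}:\End(YZ)\rightarrow \End(Z)$$
are trace preserving conditional expectations. The map $E^{\ell}$ will always close a single strand. A \textit{letter} is $X$ or $\Xb$, and a \textit{word} is a tensor product of letters.

\subsection{Larsen objects}

Fix a Larsen object $X$. It is simple, and so is $\Xb$. Set
$$\delta=d(X),\qquad \theta=\tr(P)=\frac{d(\Lambda)}{\delta^{2}},\qquad t=1-2\theta=\frac{d(S)-d(\Lambda)}{\delta^{2}},\qquad s=\sqrt{\frac{\theta(1-\theta)\delta^{2}}{\delta^{2}-1}}.$$
Note that
\begin{equation}\label{s}
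4s^{2}=\frac{1-t^{2}}{1-\delta^{-2}}.
\end{equation}
The operator $T=1-2P$ is a self-adjoint unitary on $XX$, and both of its partial traces equal $t$.

Rotation by one strand,
$$\rho(x)=(R^{*}_{X}\otimes 1\otimes 1)(1\otimes x\otimes 1)(1\otimes 1\otimes \overline{R}_{X}),$$
is a linear isomorphism $\End(XX)\rightarrow \Mor(\Xb X, X\Xb)$ preserving $\|\cdot\|_{2}$. By Frobenius reciprocity, each of $\Xb X$ and $X\Xb$ is the sum of $id$ and one other simple object. Since the space of morphisms between them is $2$-dimensional,
$$\Xb X\cong id\oplus A\cong X\Xb$$
for a simple object $A$ of dimension $\delta^{2}-1$. In particular, a word is determined up to isomorphism by the number of times each letter occurs.

We have $\rho(1)=\delta w$, where $w=\delta^{-1}\overline{R}_{X}R^{*}_{X}$ is a partial isometry between the two copies of $id$. Since $\overline{R}^{*}_{X}\rho(x)R_{X}=\Tr(x)$, the morphism $\rho(P-\theta)$ is supported on $A$. Comparing $2$-norms gives $\rho(P-\theta)=su$, where $u$ is a partial isometry between the two copies of $A$. We define the unitary
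\begin{equation}\label{U}
U=u-w=\rho\left(\frac{P-\theta}{s}-\frac{1}{\delta}\right)\in \Mor(\Xb X,X\Xb).
\end{equation}

\subsection{Correlations}

Let $W$ be any object and $Y$ a letter. We call $D\in \End(WY)$ \textit{centered} if $D=D^{*}$ and $E^{r}(D)=0$ in $\End(W)$. In the next lemma, morphisms between words act on the strands to the right of $W$. Put
$$\kappa=\frac{s}{\theta\delta},\qquad \beta=\frac{t}{s\delta}-\frac{2}{\delta^{2}}.$$

\begin{lem}\label{corner}
Let $Z$ and $Z^{\prime}$ be words of equal length.
\begin{enumerate}
\item If $D\in \End(WY)$ is centered and $x\in \End(YZ)$, then
$$\tr(x^{*}DxD)=\frac{\delta^{2}\|E^{\ell}(x)\|^{2}_{2}-\|x\|^{2}_{2}}{\delta^{2}-1}\,\|D\|^{2}_{2},\qquad
\|[x,D]\|^{2}_{2}=\frac{2\delta^{2}}{\delta^{2}-1}\,\|x-1\otimes E^{\ell}(x)\|^{2}_{2}\,\|D\|^{2}_{2}.$$
\item If $D\in \End(W\Xb)$ and $D^{\prime}\in \End(WX)$ are centered and $x_{1},x_{2}\in \Mor(\Xb Z,XZ^{\prime})$, then
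$$|\tr(x^{*}_{2}D^{\prime}x_{1}D)|\le \kappa\,\|x_{1}\|_{2}\|x_{2}\|_{2}\|D\|_{2}\|D^{\prime}\|_{2}.$$
\item For the same $D$ and $D^{\prime}$, we have $|\tr(U^{*}D^{\prime}UD)|\le |\beta|\,\|D\|_{2}\|D^{\prime}\|_{2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y,Y^{\prime}$ be letters and $x_{1},x_{2}\in \Mor(YZ,Y^{\prime}Z^{\prime})$. For arbitrary $D\in \End(WY)$ put $\Phi(D)=E^{r}(x_{1}Dx^{*}_{2})\in \End(WY^{\prime})$, so that $\tr(x^{*}_{2}D^{\prime}x_{1}D)=\tr(D^{\prime}\Phi(D))$. Let
$$\widehat{D}=(D\otimes 1)(1\otimes \overline{R}_{Y})\in \Mor(W,WY\overline{Y}).$$
Then $E^{r}(D)=0$ exactly when $\widehat{D}$ has range in $WA$. An isotopy gives $\widehat{\Phi(D)}=(1_{W}\otimes k)\widehat{D}$, where
$$k=d(Z)^{-1}(1\otimes \overline{R}^{*}_{Z^{\prime}}\otimes 1)(x_{1}\otimes \overline{x}_{2})(1\otimes \overline{R}_{Z}\otimes 1)\in \Mor(Y\overline{Y},Y^{\prime}\overline{Y^{\prime}})$$
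and $\overline{x}_{2}$ is the rotation of $x^{*}_{2}$ by $\pi$. The morphism $k$ depends on neither $W$ nor $D$.

(1) Here $k$ is a linear combination of the identity and the Jones projection. So there are constants $c_{1},c_{2}$ such that, for all $W$ and all $D\in \End(WY)$,
$$\tr(x^{*}DxD)=c_{1}\tr(D^{2})+c_{2}\tr(E^{r}(D)^{2}).$$
Taking $D=1$ gives $c_{1}+c_{2}=\|x\|^{2}_{2}$. Next take $W=\overline{Y}$ and let $D=e$ be the Jones projection. Since $exe=e\otimes E^{\ell}(x)$ and $E^{r}(e)=\delta^{-2}$, we get $c_{1}+\delta^{-2}c_{2}=\|E^{\ell}(x)\|^{2}_{2}$. Solving for $c_{1}$ proves the first formula. As $Y$ is simple, $\|xD\|_{2}=\|Dx\|_{2}=\|x\|_{2}\|D\|_{2}$, and the second formula follows.

(2) Let $\tilde{x}_{i}\in \Mor(Z\overline{Z^{\prime}},XX)$ be obtained from $x_{i}$ by bending the input $\Xb$ up on the left and the output $Z^{\prime}$ down on the right. Then $k=\rho(K)$ with $K=d(Z)^{-1}\tilde{x}_{1}\tilde{x}^{*}_{2}\in \End(XX)$. By the Cauchy-Schwarz inequality, $\Tr|K|\le \delta\|x_{1}\|_{2}\|x_{2}\|_{2}$. Write $K=k_{\Lambda}P+k_{S}(1-P)$. The restriction of $\rho(K)$ to $A$ is $(k_{\Lambda}-k_{S})su$, so for centered $D$
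$$\|\Phi(D)\|_{2}=s\,|k_{\Lambda}-k_{S}|\,\|D\|_{2}.$$
Since $|k_{\Lambda}-k_{S}|\le \Tr|K|/d(\Lambda)$ and $d(\Lambda)=\theta\delta^{2}$, the claim follows.

(3) If $x_{1}=x_{2}=U$, then $K=\delta^{-1}\left(\frac{P-\theta}{s}-\frac{1}{\delta}\right)^{2}$ by (\ref{U}). Thus $s(k_{\Lambda}-k_{S})=\beta$.
\end{proof}

\section{Larsen objects of infinite depth}

In this section $X$ is a Larsen object of infinite depth.

\subsection{A martingale}

A function $F$ on $\Irr(\ca)$ defines $F_{W}\in \End(W)$ for each object $W$, acting as the scalar $F(v)$ on the $v$-isotypic part. These operators are natural: $xF_{W}=F_{W^{\prime}}x$ for all $x\in \Mor(W,W^{\prime})$. For a letter $Y$ we have $E^{r}(F_{WY})=(L_{Y}F)_{W}$, where
$$(L_{Y}F)(v)=\sum_{v^{\prime}\in \Irr(\ca)}\frac{N^{v^{\prime}}_{vY}\,d(v^{\prime})}{\delta\, d(v)}\,F(v^{\prime}).$$
The Markov operators $L_{X}$ and $L_{\Xb}$ commute, because $X\Xb\cong \Xb X$.

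Given an integer $m$ and a real function $f$, define
$$M_{W}=(L^{m-i}_{X}L^{m-j}_{\Xb}f)_{W}$$
for each word $W$ with $i\le m$ letters $X$ and $j\le m$ letters $\Xb$. Then $E^{r}(M_{WY})=M_{W}$, so the increment $M_{WY}-M_{W}$ is centered. Any morphism between two words with the same $(i,j)$ intertwines the corresponding operators $M$.

We will sum over a finite set $B$ of starting times $(i,j)$. Writing $W_{ij}=X^{i}\Xb^{j}$, define for a word $Z$ and a letter $Y$ the family
$$D_{Z|Y}=\left(M_{W_{ij}ZY}-M_{W_{ij}Z}\right)_{(i,j)\in B}.$$
We write $D_{Y}$ if $Z$ is empty. Operations on families are componentwise, and morphisms between words act to the right of $W_{ij}$. The inner product $\langle\cdot,\cdot\rangle_{B}$ is the sum over $B$ of the normalized trace inner products, with norm $\|\cdot\|_{B}$. Lemma \ref{corner} holds for families, by summation and the Cauchy-Schwarz inequality.

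\begin{prop}\label{mart}
For every $\varepsilon>0$ one can choose $m$, $f$ and $B$ such that $\max(\|D_{X}\|_{B},\|D_{\Xb}\|_{B})=1$ and
$$\left|\,\|D_{Z|Y}\|^{2}_{B}-\|D_{Y}\|^{2}_{B}\,\right|\le 2\varepsilon$$
for both letters $Y$ and all words $Z$ of length at most $2$.
\end{prop}

\begin{proof}
Let $I$ be the infinite set of classes of simple objects occurring in the powers of $X\Xb$. For $v\in I$, let $|v|$ be the least $n$ such that $v$ occurs in $(X\Xb)^{n}$. Let $\pi_{n}(v)$ be the normalized trace of the $v$-isotypic projection of $(X\Xb)^{n}$, and put $\varphi(n)=\sum_{v}|v|\pi_{n}(v)$.

We first claim that $\varphi(n)\rightarrow \infty$. The matrix $\Gamma$ of right multiplication by $X\Xb$ is a positive operator on $\ell^{2}(I)$, and
$$\delta^{2}\|\xi\|^{2}-\langle \Gamma\xi,\xi\rangle=\frac{1}{2}\sum_{v,v^{\prime}}\Gamma_{vv^{\prime}}d(v)d(v^{\prime})\left|\frac{\xi(v)}{d(v)}-\frac{\xi(v^{\prime})}{d(v^{\prime})}\right|^{2}.$$
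Thus $\|\Gamma\|\le \delta^{2}$, and an eigenvector for $\delta^{2}$ would be proportional to $d$. But $d\ge 1$ is not in $\ell^{2}(I)$. Hence $(\Gamma/\delta^{2})^{n}\rightarrow 0$ strongly, and $\pi_{n}(v)=d(v)\,\delta^{-2n}(\Gamma^{n})_{v,id}\rightarrow 0$ for each $v$. Since only finitely many $v$ have $|v|$ below any given bound, the claim follows. In particular, there are arbitrarily large $m$ with
$$\varphi(m)-\varphi(m-1)\ge m^{-2}.$$

Take such an $m$. Let $f(v)=\min(|v|,m)$ on $I$, and $f=0$ elsewhere. Put $h(i,j)=\tr(M^{2}_{W_{ij}})\in [0,m^{2}]$. The squared $2$-norms of the two increments at time $(i,j)$ are $h(i+1,j)-h(i,j)$ and $h(i,j+1)-h(i,j)$. Let $g(i,j)$ be their sum.

Let $W=W_{ij}$ with $i,j<m$, and let $e\in \End(X\Xb)$ be the Jones projection. By naturality,
$$(M_{WX\Xb}-M_{W})(1\otimes e)=(M^{\prime}_{W}-M_{W})\otimes e,\qquad M^{\prime}_{W}=(L^{m-i-1}_{X}L^{m-j-1}_{\Xb}f)_{W}.$$
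Here $\tr(M_{W})=\varphi(m)$ and $\tr(M^{\prime}_{W})=\varphi(m-1)$. Therefore
$$g(i,j)+g(i+1,j)\ge \|M_{WX\Xb}-M_{W}\|^{2}_{2}\ge \delta^{-2}\|M^{\prime}_{W}-M_{W}\|^{2}_{2}\ge \delta^{-2}m^{-4}.$$

For $1\le k\le m/5$, let $B_{k}$ be the set of $(i,j)$ with both coordinates within $2k$ of $\lfloor m/2\rfloor$, and let $\Sigma_{k}$ be the sum of $g$ over $B_{k}$. This sequence is non-decreasing and lies between $\delta^{-2}m^{-4}$ and $2m^{4}$. So if $m$ is large, there is a $k$ with $\Sigma_{k+1}\le (1+\varepsilon)\Sigma_{k-1}$. Take $B=B_{k}$. Every translate of $B$ by an element of $\{0,1,2\}^{2}$ lies between $B_{k-1}$ and $B_{k+1}$. Hence
$$\left|\,\|D_{Z|Y}\|^{2}_{B}-\|D_{Y}\|^{2}_{B}\,\right|\le \Sigma_{k+1}-\Sigma_{k-1}\le \varepsilon\Sigma_{k}=\varepsilon\left(\|D_{X}\|^{2}_{B}+\|D_{\Xb}\|^{2}_{B}\right).$$
It remains to rescale $f$.
\end{proof}

We fix such choices along a sequence $\varepsilon\rightarrow 0$, and write $o(1)$ for quantities tending to $0$ along it. Rotation by $\pi$ carries $P$, $U$ and $V$ to their counterparts for $\Xb$, so replacing $X$ by $\Xb$ does not affect the statements of our theorems. After passing to a subsequence, we may therefore assume that
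$$\|D_{X}\|_{B}\le \|D_{\Xb}\|_{B}=1.$$

\subsection{Transport of increments}

Put $p=(\delta^{2}t^{2}-1)/(\delta^{2}-1)$, and note that $p\le t^{2}$.

\begin{lem}\label{flip}
We have $t\ge 1/\delta$. Consequently $p\ge 0$, $s\le 1/2$ and $\beta\ge 0$. Moreover,
$$\|D_{X|X}-TD_{X}T\|^{2}_{B}\le 2p+o(1),\qquad \|D_{Z\Xb|X}-U^{*}D_{Z|X}U\|^{2}_{B}\le 2\beta+o(1),$$
where $Z$ is a word of length at most $1$ and $U$ acts on the last two strands.
\end{lem}

\begin{proof}
Let $Y,Y^{\prime}$ be letters and let $x\in \Mor(YY^{\prime},Y^{\prime}Y)$ be unitary. Let $a_{1}=D_{Z|Y}$ and $a_{2}=D_{ZY|Y^{\prime}}$ be the increments along $YY^{\prime}$. Let $b_{1}=D_{Z|Y^{\prime}}$ and $b_{2}=D_{ZY^{\prime}|Y}$ be those along $Y^{\prime}Y$. Successive increments are orthogonal, and $x(a_{1}+a_{2})x^{*}=b_{1}+b_{2}$. Hence $\langle x^{*}b_{1}x,a_{1}+a_{2}\rangle_{B}=\|b_{1}\|^{2}_{B}$, and so
$$\|a_{2}-x^{*}b_{1}x\|^{2}_{B}=\|a_{2}\|^{2}_{B}-\|b_{1}\|^{2}_{B}+2\langle x^{*}b_{1}x,a_{1}\rangle_{B}=2\langle x^{*}b_{1}x,a_{1}\rangle_{B}+o(1).$$

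Take $Z$ empty, $Y=Y^{\prime}$, and let $x$ be $T$ or its counterpart on $\Xb\,\Xb$. By Lemma \ref{corner}(1), the right side is $2p\|D_{Y}\|^{2}_{B}+o(1)$. The choice $Y=\Xb$ shows that $p\ge 0$, that is, $t\ge 1/\delta$. Then $s\le 1/2$ by (\ref{s}), and so $\beta\ge 0$. The choice $Y=X$ gives the first estimate. For the second, take $x=U$ and apply Lemma \ref{corner}(3).
\end{proof}

From now on we work on the word $\Xb XX$, with increments
$$a=D_{\Xb},\qquad b=D_{\Xb|X},\qquad c=D_{\Xb X|X}.$$
We have $\|a\|_{B}=1$. By naturality,
\begin{equation}\label{comm}
[x,a+b+c]=0\quad \text{for all } x\in \End(\Xb XX).
\end{equation}
Recall that $V=(1\otimes U)(U\otimes 1)\in \Mor(\Xb XX,XX\Xb)$. Since $D_{X}$ commutes with $1\otimes U$, Lemma \ref{flip} with $Z$ empty bounds $b-V^{*}D_{X}V$. Since $c=(U\otimes 1)^{*}D_{X\Xb|X}(U\otimes 1)$, the same lemma with $Z=X$ bounds $c-V^{*}D_{X|X}V$. Adding, we obtain
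\begin{equation}\label{dec}
b+c=V^{*}(D_{X}+D_{X|X})V+\xi,\qquad \|\xi\|_{B}\le 2\sqrt{2\beta}+o(1).
\end{equation}
We write $\mathcal{E}(x)=1\otimes E^{\ell}(x)$ for the trace preserving expectation of $\End(\Xb XX)$ onto $1\otimes \End(XX)$.

\begin{proof}[Proof of Theorem \ref{approx}]
The first assertion is the inequality $t\ge 1/\delta$. For the second, let $P^{\prime}=V^{*}(P\otimes 1)V$. This projection commutes with $V^{*}(D_{X}+D_{X|X})V$, so $[P^{\prime},a]=-[P^{\prime},\xi]$ by (\ref{comm}) and (\ref{dec}). As $\|[P^{\prime},\xi]\|_{B}\le \|\xi\|_{B}$, Lemma \ref{corner}(1) gives $\|P^{\prime}-\mathcal{E}(P^{\prime})\|^{2}_{2}\le 4\beta$.

Write $E^{\ell}(P^{\prime})=\theta+\mu(P-\theta)$. The last inequality reads $(1-\mu^{2})\theta(1-\theta)\le 4\beta$. Positivity of $E^{\ell}(P^{\prime})$ on $\Lambda$ gives $1+\mu\ge t/(1-\theta)$. Using $\beta\le t/(s\delta)$ and $s^{2}\ge \theta(1-\theta)$, we conclude that
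$$\|P^{\prime}-1\otimes P\|^{2}_{2}=2\theta(1-\theta)(1-\mu)\le \frac{8\beta(1-\theta)}{t}\le \frac{8}{\delta\sqrt{\theta}}=\frac{8}{\sqrt{d(\Lambda)}}.$$
\end{proof}

\subsection{The third tensor power}

We now assume that $t\le 1/100$. By Lemma \ref{flip} and (\ref{s}),
\begin{equation}\label{num}
\delta\ge \frac{1}{t}\ge 100,\qquad \theta\ge 0.495,\qquad 2\sqrt{2}\,\kappa\le \frac{2.86}{\delta},\qquad \frac{1}{2s}\le 1.0001.
\end{equation}

\begin{prop}\label{key}
If $x\in \End(\Xb XX)$ satisfies $\mathcal{E}(x)=0$ and $\|x\|\le 1$, then $\|x\|^{2}_{2}\le 42\,t/\delta$.
\end{prop}

\begin{proof}
Let $n=\|x\|_{2}$, which we may assume is non-zero, and let $J=\|[x,a]\|_{B}$. By Lemma \ref{corner}(1), $J$ does not depend on $\varepsilon$, and $J\ge \sqrt{2}\,n$. Put $\zeta=D_{X|X}-TD_{X}T$, $V_{1}=V$ and $V_{2}=(T\otimes 1)V$. By (\ref{comm}) and (\ref{dec}),
\begin{equation}\label{three}
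-[x,a]=\sum^{2}_{i=1}[x,V^{*}_{i}D_{X}V_{i}]+[x,V^{*}\zeta V]+[x,\xi].
\end{equation}
We take the inner product of each term with $[x,a]$.

Expanding $\langle [x,a],[x,V^{*}_{i}D_{X}V_{i}]\rangle_{B}$ gives four terms of the form treated in Lemma \ref{corner}(2), with $D=a$ and $D^{\prime}=D_{X}$. The pairs $(x_{1},x_{2})$ are
$$(V_{i}x^{*}x,\ V_{i}),\qquad (V_{i}x^{*},\ V_{i}x^{*}),\qquad (V_{i}x,\ V_{i}x),\qquad (V_{i},\ V_{i}xx^{*}).$$
Since $\|x^{*}x\|_{2}=\|xx^{*}\|_{2}\le n$, the sum over $i$ contributes at most $4\kappa n(1+n)$.

The self-adjoint family $\zeta$ does not involve the last strand of $XX\Xb$. Closing this strand in $Vx^{*}xV^{*}$ or in $Vxx^{*}V^{*}$ gives a positive element of $\End(XX)$ of trace $n^{2}$, hence of norm at most $n^{2}/\theta$. Therefore $\|xV^{*}\zeta\|^{2}_{B}$ and $\|\zeta Vx\|^{2}_{B}$ are both at most $n^{2}\|\zeta\|^{2}_{B}/\theta$. By Lemma \ref{flip},
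$$\|[x,V^{*}\zeta V]\|_{B}\le 2n\sqrt{2p/\theta}+o(1).$$
For the last term we use $\|[x,\xi]\|_{B}\le 2\|\xi\|_{B}\le 4\sqrt{2\beta}+o(1)$.

Letting $\varepsilon\rightarrow 0$, we get $J^{2}\le 4\kappa n(1+n)+J\left(2n\sqrt{2p/\theta}+4\sqrt{2\beta}\right)$ from (\ref{three}). Dividing by $J$ gives
$$\sqrt{2}\,n\le 2\sqrt{2}\,\kappa(1+n)+2n\sqrt{2p/\theta}+4\sqrt{2\beta}.$$
By (\ref{num}) and $p\le t^{2}$, the coefficient of $n$ on the right is less than $0.07$. Put $t^{\prime}=t/(2s)\le 1.0001\,t$, so that $\beta=2(t^{\prime}/\delta-\delta^{-2})$. By the Cauchy-Schwarz inequality,
$$1.34\,n\le \frac{2.86}{\delta}+8\sqrt{\frac{t^{\prime}}{\delta}-\frac{1}{\delta^{2}}}\le \sqrt{2.86^{2}+8^{2}}\,\sqrt{\frac{t^{\prime}}{\delta}}\le 8.5\sqrt{\frac{t}{\delta}}.$$
Thus $n^{2}\le 42\,t/\delta$.
\end{proof}

\begin{cor}\label{big}
There are two non-isomorphic simple objects $Y_{1},Y_{2}$, each of multiplicity one in $\Xb XX$, such that the projection $z$ onto the complement of $Y_{1}\oplus Y_{2}$ satisfies $\tr(z)<0.45/\delta$.
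\end{cor}

\begin{proof}
Write $\End(\Xb XX)=\bigoplus_{i}M_{m_{i}}(\C)$, and let $\omega_{i}$ be the trace of a minimal projection in the $i$-th block. Let $p_{1}=1\otimes P$ and $p_{2}=1-p_{1}$. Let $m_{ij}$ be the rank of $p_{j}$ in the $i$-th block, so that $m_{i}=m_{i1}+m_{i2}$ and $\tr(p_{j})=\sum_{i}\omega_{i}m_{ij}$.

For a unitary $y$ in this algebra, apply Proposition \ref{key} to $(y-\mathcal{E}(y))/2$. This gives
$$\sum_{j}\frac{|\tr(yp_{j})|^{2}}{\tr(p_{j})}=\|\mathcal{E}(y)\|^{2}_{2}\ge 1-\frac{168\,t}{\delta}>0.98.$$
The average of $|\tr(yp_{j})|^{2}$ with respect to Haar measure is $\sum_{i}\omega^{2}_{i}m_{ij}/m_{i}$. Hence
$$\sum^{2}_{j=1}\max\{\omega_{i}/m_{i}\ :\ m_{ij}>0\}>0.98.$$
If $m_{ij}>0$, then $\omega_{i}\le \tr(p_{j})\le 0.505$. So both maxima are attained at blocks with $m_{i}=1$, and these two blocks are distinct. They define $Y_{1}$ and $Y_{2}$, and we have $\tr(z)<0.02$.

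Now $z-\mathcal{E}(z)$ has norm at most $1$, and $\|\mathcal{E}(z)\|^{2}_{2}\le \tr(z)^{2}/\theta\le 0.05\tr(z)$. A second application of Proposition \ref{key} gives $0.95\tr(z)\le 42\,t/\delta\le 0.42/\delta$.
\end{proof}

\begin{prop}\label{six}
We have $\dim \End(X^{\otimes 3})\le 6$.
\end{prop}

\begin{proof}
Suppose that $k=\dim \End(X^{\otimes 3})\ge 7$, and let $H=\Mor(A,\Xb XX\Xb)$. Since letters commute up to isomorphism, Frobenius reciprocity gives $\dim \Mor(X\Xb,\Xb XX\Xb)=k$ and $\dim \Mor(id,\Xb XX\Xb)=2$. So $\dim H=k-2\ge 5$.

Consider the projections $z_{1}=z\otimes 1$ and $z_{2}=1\otimes VzV^{*}$ on $\Xb XX\Xb$. We have
$$(1-z_{1})H\cong \Mor(AX,Y_{1}\oplus Y_{2}),\qquad (1-z_{2})H\cong \Mor(XA,Y_{1}\oplus Y_{2}).$$
Both $AX$ and $XA$ embed in $\Xb XX$, where $Y_{1}$ and $Y_{2}$ have multiplicity one. So each of these spaces has dimension at most $2$. Hence some non-zero $y\in H$ satisfies $z_{1}y=z_{2}y=y$.

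As $A$ is simple, we may take $y$ to be an isometry. Then $yy^{*}$ is a projection below both $z_{1}$ and $z_{2}$, and
$$\frac{\delta^{2}-1}{\delta^{4}}=\tr(yy^{*})\le \tr(z_{1}z_{2})=\tr\left(E^{\ell}(z)E^{r}(VzV^{*})\right)\le \frac{\tr(z)^{2}}{\theta}.$$
The last step holds because both partial traces are positive elements of $\End(XX)$ of trace $\tr(z)$. By (\ref{num}) we obtain $\tr(z)>0.7/\delta$, contradicting Corollary \ref{big}.
\end{proof}

Theorem \ref{main} now follows from Proposition \ref{six}, the inequality $t\ge 1/\delta$, and Proposition \ref{hecke} in the appendix.

\section{Concluding Remarks}

\begin{enumerate}
\item The algebras $\End(X\Xb X\cdots)$ form a standard invariant of index $\delta^{2}$. Under the hypothesis of Theorem \ref{main}, it has finite depth unless $d(X)=[N]_{q}$ and $d(\Lambda)=[N]_{q}[N-1]_{q}/[2]_{q}$ for some integer $N$ and some $0<q\le 1$. In infinite depth it contains the standard invariant of the vector representation of $SU_{q}(N)$, which has property (T) for $q\ne 1$ by \cite{Ar2} and \cite{PV}.

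\medskip

\item Theorem \ref{main} identifies the subcategory generated by $P$, and shows that it contains all of $\End(X^{\otimes 3})$. The proof does not address whether $\ca$ has further morphisms on higher tensor powers.

\medskip

\item The bound on $t$ enters through the comparison of two estimates for $\tr(z)$: an upper bound of order $t/\delta$, and a lower bound of order $1/\delta$. We have not optimized the constant $1/100$, but reaching all $t$ seems to require a new idea. Theorem \ref{approx} is evidence that the alternative holds for every Larsen object.

\medskip

\item The analogous questions for self-dual generators, where the expected answers are the orthogonal, symplectic and $G_{2}$ quantum groups, are not settled here. The martingale is still available. What is missing is a unitary which transports increments as accurately as $U$ does.
\end{enumerate}

\section{APPENDIX: Identification with $U_{q}(N)$}

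Once $\End(X^{\otimes 3})$ is known to be small, we can use the familiar theory of Markov traces on Hecke algebras \cite{W}, \cite{KW}. We include the details needed to match parameters, writing $[n]$ for $[n]_{q}$.

\begin{prop}\label{hecke}
Let $X$ be a Larsen object with $1/\delta\le t\le 1/100$ and $\dim \End(X^{\otimes 3})\le 6$. Then (1), (2) and (3) of Theorem \ref{main} hold for some integer $N$ and some $0<q\le 1$.
\end{prop}

\begin{proof}
Let $P_{1}=P\otimes 1$ and $P_{2}=1\otimes P$, so that $\tr(P_{1}P_{2})=\theta^{2}$. Lemma \ref{corner}(1), applied with $W=X$, $D=P-\theta$ and $x=P$, gives
$$\tr(P_{1}P_{2}P_{1}P_{2})=\theta^{3}+\theta(1-\theta)\frac{\delta^{2}\theta^{2}-\theta}{\delta^{2}-1}=\theta^{2}-s^{2}\theta(1-\theta).$$
Thus $P_{1}$ and $P_{2}$ do not commute. The unital algebra they generate has dimension at most $6$, so it is the sum of one block $M_{2}(\C)$ and at most two copies of $\C$. On the matrix block both projections have rank one, and there $P_{1}P_{2}P_{1}=\lambda P_{1}$ and $P_{2}P_{1}P_{2}=\lambda P_{2}$ for some $\lambda$.

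Since $\tr(P_{1}+P_{2}-1)=-t<0$, the character $(P_{1},P_{2})\mapsto (0,0)$ occurs. Since $\tr(P_{1}-P_{2})=0$, either both of the characters $(1,0)$ and $(0,1)$ occur, or neither does. There is no room for both. Therefore
$$P_{1}P_{2}P_{1}-\lambda P_{1}=P_{2}P_{1}P_{2}-\lambda P_{2}.$$
Multiplying by $P_{2}$ and taking traces shows that $\lambda=s^{2}$.

By (\ref{s}) we have $s\le 1/2$, so $s=1/(q+q^{-1})$ for some $0<q\le 1$. The last relation is then equivalent to the braid relation for $G=q(1-P)-q^{-1}P$. Let $N>1$ be the real number with $\delta=[N]$. We have $d(S)+d(\Lambda)=\delta^{2}$ and $d(S)d(\Lambda)=\delta^{2}(\delta^{2}-1)/[2]^{2}$, which give
$$d(S)=\frac{[N][N+1]}{[2]},\qquad d(\Lambda)=\frac{[N][N-1]}{[2]}.$$
It follows that both unnormalized partial traces of $G^{\pm 1}$ equal $q^{\pm N}$, and that $\rho(G^{\pm 1})=q^{\pm N}w-u$. In particular $\rho(G^{-1})^{*}=\rho(G)^{-1}$, which is the second Reidemeister move for oppositely oriented strands. Hence $G$ defines a pivotal functor from the HOMFLY skein category of framed oriented tangles \cite{Tu}, with skein relation $G-G^{-1}=q-q^{-1}$, twist $q^{N}$ and loop value $[N]$.

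In this skein category, the antisymmetrizing idempotent on $k$ strands has trace $\prod^{k}_{j=1}[N-j+1]/[j]$ (see \cite{W}). Its image in $\ca$ is an idempotent, so this number is non-negative. If $N$ were not an integer, it would be negative for $k=\lceil N\rceil+1$. So $N$ is an integer. The dimension formulas give $t\ge 1/N$, so $N\ge 100$.

The $R$-matrix of the vector representation of $U_{q}(N)$ defines a second functor from the same skein category, and this one is full by quantum Schur-Weyl duality \cite{Ji}. Both functors preserve the trace and the involution for which $G^{*}=G$. Since both targets are $C^{*}$-categories, both kernels consist of the morphisms $x$ with $\Tr(x^{*}x)=0$. So the two images are isomorphic as $C^{*}$-tensor categories. Adding subobjects and direct sums proves (3). As $N\ge 3$, the image of the Hecke algebra on three strands is $6$-dimensional, which completes the proof of (1).
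\end{proof}

\end{document}
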